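\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfzero}{\boldsymbol{0}}
\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\bfPsi}{\boldsymbol{\Psi}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
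\newcommand{\alphi}{\renewcommand{\labelenumi}{(\alph{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{Tight sign kernels with centroidal symmetry and extremal graph eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tight sign kernel is a symmetric $\pm1$-valued step function whose nonzero eigenvalues all have modulus one.
Such kernels govern the sharpness of several bounds on graph spectra, and the known examples come from Hadamard matrices.
Borrowing the two kinds of centroidal symmetry of equiangular tight frames, we show that centered kernels exist in every rank $k\geq12$, whereas axial kernels exist only when $k$ is a perfect square.
It follows that for every $k\geq12$ the largest possible $(k+1)$st singular value of an $n$-vertex graph is $n/(2\sqrt{k})+O_k(1)$, and that the Nordhaus--Gaddum bounds of Nikiforov and Yuan are sharp up to an additive constant for all but at most two indices.
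It also follows that Nikiforov's bound on the Ky Fan $k$-norm of a graph is asymptotically sharp if and only if $k$ is a square.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $k,s<n$ be positive integers, and let $G$ be a graph on $n$ vertices with complement $\overline{G}$.
Write $\lambda_1(G)\geq\dotsb\geq\lambda_n(G)$ for the eigenvalues of its adjacency matrix, and $\sigma_1(G)\geq\dotsb\geq\sigma_n(G)$ for their absolute values in decreasing order, that is, for its \textit{singular values}.
Hong~\cite{Hong93} asked how large an eigenvalue of a given index can be.
Nikiforov posed the corresponding problems for a graph together with its complement~\cite{Nikiforov07}, and for singular values and their partial sums~\cite{Nikiforov11,Nikiforov15,Nikiforov16}.
The basic upper bounds are the following~\cite{Nikiforov11,NikiforovY14,Nikiforov15,BrooksLL24}:

\begin{theorem}
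\label{theorem.bounds}
Every graph $G$ on $n$ vertices satisfies:
\begin{enumerate}
\alphi
\item $\sigma_{k+1}(G)\leq\frac{n}{2\sqrt{k}}$;
\item each of the three quantities
\begin{equation}
\label{equation.three quantities}
\lambda_{s+1}(G)+\lambda_{s+1}(\overline{G})+1,
\qquad
-\lambda_{n-s+1}(G)-\lambda_{n-s+1}(\overline{G})-1,
\qquad
\lambda_{s+1}(G)-\lambda_{n-s+1}(G)
\end{equation}
is at most $\frac{n}{\sqrt{2s}}$;
\item $\sigma_1(G)+\dotsb+\sigma_k(G)\leq\frac{1+\sqrt{k}}{2}\,n$.
\end{enumerate}
\end{theorem}

The first two quantities in~\eqref{equation.three quantities} are sums of \textit{Nordhaus--Gaddum type}, and the third is a \textit{spread}.
The sum in (c) is the \textit{Ky Fan $k$-norm} of $G$.
We call a bound \textit{asymptotically sharp} for a fixed index if the ratio of its two sides tends to $1$ along some sequence of graphs with $n\to\infty$.

The problem we consider is to decide for which indices these bounds are asymptotically sharp.
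Nikiforov and Yuan~\cite{NikiforovY14} proved sharpness of the Nordhaus--Gaddum bounds when $s$ is a power of two.
Nikiforov~\cite{Nikiforov15} proved sharpness of (a) and (c) when $k$ is a square, obtained further cases of (a) and (b) from symmetric Hadamard matrices and Kronecker products, and left the other indices open.
Brooks, Linz and Lu~\cite{BrooksLL24} proved sharpness for the spread when a symmetric Hadamard matrix of order $2s$ exists.
In every case known to us, $k$ or $2s$ is a square times the order of a symmetric Hadamard matrix.
Even if such matrices existed in all orders divisible by $4$, these methods would reach no odd nonsquare $k$, and no $k\equiv2\bmod4$ other than twice a square.

Here we settle (c) for every index, and (a) and (b) for all but a few small ones:
\begin{itemize}
\item bound (a) is attained up to an additive constant for every $k\notin\set{3,5,6,7,10,11}$, and is not asymptotically sharp for $k=3$;
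\item all three bounds in (b) are attained up to an additive constant for every $s\notin\set{3,5}$;
\item bound (c) is asymptotically sharp if and only if $k$ is a perfect square.
\end{itemize}

Our approach comes from the work of Fickus, Jasper, Mixon, Peterson and Watson~\cite{FickusJMPW18} on equiangular tight frames (ETFs).
They observed that the sign pattern of a real ETF gives a graph with a controlled spectrum when the all-ones vector is an eigenvector of its Gram matrix.
This can happen in two ways, which they call \textit{centered} and \textit{axial}, and in a Steiner ETF the choice is made by deciding where the all-ones row of a Hadamard matrix is used.
We apply the same idea to weighted sign matrices of low rank.
Section~2 reviews the bounds and the known examples.
Section~3 constructs centered examples of every rank $k\geq12$ and shows that axial examples have square rank.
It also determines, for all $k\geq192$, whether the weights can be taken to be equal, which is another question from~\cite{Nikiforov15}.
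Section~4 passes from these objects to graphs and back, and derives the three statements above.

\section{Preliminaries and Motivation}

We first recall why Theorem~\ref{theorem.bounds} holds, since the proof shows what an extremal graph must look like.
Let $\bfone$ be an all-ones vector and let $\bfJ=\bfone\bfone^*$.
Matrices are given the Frobenius inner product and norm.
A \textit{sign matrix} has all of its entries in $\set{\pm1}$.
If $G$ has adjacency matrix $\bfA$, then $\bfS=2\bfA-\bfJ$ is a symmetric sign matrix with $\norm{\bfS}=n$.
The adjacency matrices of $G$ and $\overline{G}$ are $\frac12(\bfJ+\bfS)$ and $\frac12(\bfJ-\bfS)-\bfI$.

Since $\bfJ$ has rank one, Weyl's inequalities give
\begin{equation}
\label{equation.singular value bound}
2\sigma_{k+1}(G)\leq\sigma_k(\bfS)\leq\tfrac{n}{\sqrt{k}},
\end{equation}
which is (a).
For (b), let $a=\max\set{\lambda_s(\bfS),0}$ and $b=\max\set{-\lambda_{n-s+1}(\bfS),0}$, so that $sa^2+sb^2\leq n^2$.
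Weyl's inequalities give $\lambda_{s+1}(G)\leq\frac a2$ and $\lambda_{n-s+1}(G)\geq-\frac b2$, as well as $\lambda_{s+1}(\overline{G})+1\leq\frac b2$ and $\lambda_{n-s+1}(\overline{G})+1\geq-\frac a2$.
Each quantity in~\eqref{equation.three quantities} is therefore at most $\frac{a+b}2\leq n/\sqrt{2s}$.
For (c), take $k$ orthonormal eigenvectors of $\bfA$ whose eigenvalues have the largest moduli.
A signed sum of the projections onto them is a symmetric matrix $\bfQ$ of rank $k$, with nonzero eigenvalues $\pm1$, such that
\begin{equation}
\label{equation.Ky Fan bound}
\sum_{i=1}^k\sigma_i(G)=\ip{\bfA}{\bfQ}=\tfrac12\bigl(\bfone^*\bfQ\bfone+\ip{\bfS}{\bfQ}\bigr).
\end{equation}
It remains to note that $\bfone^*\bfQ\bfone\leq n$ and $\ip{\bfS}{\bfQ}\leq n\sqrt{k}$.

In each case, near equality requires $\bfS$ to be close to a matrix of low rank whose nonzero eigenvalues have equal moduli.
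We describe the limits of such matrices by step functions.
From now on, subsets of $\bbR$ are finite unions of bounded half-open intervals, and $\abs{P}$ is the length of such a set $P$.

\begin{definition}
\label{definition.kernel}
A \textit{kernel} on $\Omega\subset\bbR$ is a symmetric function $K:\Omega\times\Omega\to\set{0,\pm1}$ that is constant on each product $I_i\times I_j$, for some partition of $\Omega$ into intervals $I_1,\dotsc,I_N$.
It acts on $L^2(\Omega)$ by $(Kf)(x)=\int K(x,y)f(y)\,dy$.
We call $K$ a \textit{sign kernel} if it never takes the value $0$, and \textit{tight} if all of its nonzero eigenvalues are $\pm1$.
If $1$ and $-1$ then have multiplicities $p$ and $q$, we say that $K$ has \textit{signature} $(p,q)$ and \textit{rank} $p+q$.
\end{definition}

Let $\bfK$ be the $N\times N$ matrix of values of $K$, let $\bfw$ be the vector of lengths $w_i=\abs{I_i}$, and let $\bfW$ be the diagonal matrix with diagonal $\bfw$.
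The nonzero eigenvalues of $K$ are those of $\bfW^{\frac12}\bfK\bfW^{\frac12}$.
Summing their squares shows that the rank of a tight kernel equals the area of its \textit{support}, the set on which it is nonzero.
In particular, a tight sign kernel of rank $k$ has $\abs{\Omega}=\sqrt{k}$.
In the language of frames, it is a weighted unit norm tight frame for $\bbR^k$ that is unbiased to its own image under an orthogonal involution.

\subsection{Sign matrices and their traditional relationship with extremal graphs}

Following~\cite{Nikiforov15}, let $\calS_k$ be the class of symmetric sign matrices, of any order $N$, that have rank $k$ and nonzero eigenvalues $\pm N/\sqrt{k}$.
These are exactly the matrices $\bfK$ of tight sign kernels of rank $k$ whose intervals all have the same length.
A symmetric Hadamard matrix of order $k$ lies in $\calS_k$.
Nikiforov showed that $\calS_k$ is also nonempty when $k$ is a square, and that Kronecker products of such matrices are again of this type.

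These matrices face a parity obstruction.
The trace of a member of $\calS_k$ is an integer, and it equals $(p-q)N/\sqrt{k}$.
Hence
\begin{equation}
\label{equation.parity}
p=q\quad\text{whenever $k$ is not a square,}
\end{equation}
and $\calS_k$ is empty when $k$ is odd and not a square.
As we will see, this obstruction disappears once the lengths $w_i$ are allowed to have irrational ratios.
Graphs can approximate such lengths with bounded error, so nothing is lost in the application to Theorem~\ref{theorem.bounds}.

\section{Tight sign kernels with centroidal symmetry}

To control the spectrum of $\frac12(\bfJ+\bfS)$ we want $\bfone$ to be an eigenvector of $\bfS$.
This suggests the following analogue of the definition in~\cite{FickusJMPW18}, in which $\bfone$ now also denotes the constant function $1$.

\begin{definition}
\label{definition.centered and axial}
A tight kernel $K$ is \textit{centered} if $K\bfone=\bfzero$, and \textit{axial} if $K\bfone=\bfone$.
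\end{definition}

Our first lemma assembles a sign kernel from smaller pieces.
It is a weighted form of a classical device, in which the rows of a Hadamard matrix are used to make the pieces orthogonal.
The device appears in work of Goethals and Seidel~\cite{GoethalsS70} and Kharaghani~\cite{Kharaghani85}, in Steiner ETFs~\cite{FickusMT12}, and in Nikiforov's construction of members of $\calS_k$~\cite{Nikiforov15}.
The use of the all-ones row to select the type of symmetry follows~\cite{FickusJMPW18}.

\begin{lemma}
\label{lemma.gluing}
Let $K_1,\dotsc,K_r$ be tight kernels on $\Omega$ whose supports partition $\Omega\times\Omega$.
Then there is a centered tight sign kernel on $\Omega$ whose signature is the sum of their signatures.
If $K_1$ is axial, there is also an axial tight sign kernel with this signature.
\end{lemma}

\begin{proof}
Choose a partition $I_1,\dotsc,I_N$ that works for every $K_j$, and a Hadamard matrix of order $2^d>r$ whose first row is all ones.
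Assign a different row to each $j$.
Cut each $I_i$ into $2^d$ equal subintervals, and let $h_j:\Omega\to\set{\pm1}$ take, on the $l$th subinterval of each $I_i$, the $l$th entry of the row assigned to $j$.
Define
\begin{equation*}
K(x,y)=\sum_{j=1}^r h_j(x)K_j(x,y)h_j(y).
\end{equation*}
Exactly one summand is nonzero at each point, so $K$ is a sign kernel.
The $j$th summand is unitarily equivalent to $K_j$, and every function in its range has the form $h_jf$ with $f$ constant on each $I_i$.
Since $\int_{I_i}h_jh_{j'}=0$ for $j\neq j'$, these ranges are mutually orthogonal.
The nonzero spectrum of $K$ is therefore the union, with multiplicities, of those of the $K_j$.

Finally, $K\bfone=\sum_jh_j\cdot(K_jh_j)$, and $K_jh_j=\bfzero$ unless $j$ was assigned the all-ones row.
If that row is not used, then $K\bfone=\bfzero$.
If it is assigned to $j=1$, then $K\bfone=K_1\bfone$.
\end{proof}

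Constructing tight sign kernels is thus a tiling problem.
We say that a subset of $\Omega\times\Omega$ is \textit{$(p,q)$-tiled} if it is a disjoint union of supports of tight kernels whose signatures sum to $(p,q)$.
For disjoint $P,Q\subset\Omega$ we write
\begin{equation*}
P\boxtimes Q=(P\times Q)\cup(Q\times P).
\end{equation*}
There are two elementary tiles.
If $\abs{P}=1$, then $\pm1$ times the indicator function of $P\times P$ is tight, with signature $(1,0)$ or $(0,1)$.
If $\abs{P}\abs{Q}=1$, then the indicator function of $P\boxtimes Q$ is tight with signature $(1,1)$.
Cutting $Q$ into equal parts, we obtain:
\begin{equation}
\label{equation.rectangles}
\text{if $\abs{P}\abs{Q}=\ell$ is a positive integer, then $P\boxtimes Q$ is $(\ell,\ell)$-tiled.}
\end{equation}
These tiles already give all ranks for which an axial kernel exists.

\begin{theorem}
\label{theorem.axial}
An axial tight sign kernel of rank $k$ exists if and only if $k$ is a perfect square.
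For square $k$, there is also a centered tight sign kernel of signature $(\lceil\frac k2\rceil,\lfloor\frac k2\rfloor)$.
\end{theorem}

\begin{proof}
If $k=m^2$, cut $[0,m)$ into unit intervals $P_1,\dotsc,P_m$.
The indicator function of $\bigcup_iP_i\times P_i$ is an axial tight kernel, and the rest of the square consists of the sets $P_i\boxtimes P_j$ with $i<j$.
Lemma~\ref{lemma.gluing} gives an axial tight sign kernel.
Giving the squares $P_i\times P_i$ alternating signs instead yields the centered kernel.
(This is essentially the construction in~\cite{Nikiforov15}.)

Conversely, let $K$ be an axial tight sign kernel of rank $k$.
Then $\bfK\bfw=\bfone$ and $\bfone^*\bfw=\sqrt{k}$.
The linear system $\bfK\bfz=\bfone$ has integer coefficients and a real solution, so it has a rational solution $\bfz$.
Since $\bfK$ is symmetric,
\begin{equation*}
\sqrt{k}=\bfone^*\bfw=\bfz^*\bfK\bfw=\bfz^*\bfone
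\end{equation*}
is rational.
\end{proof}

The second half of this proof is related to an observation in~\cite{FickusJMPW18}, that an $m\times2m$ real ETF with centroidal symmetry must have $2m-1$ square.
The difference is that here the weights are not assumed to be rational.

\subsection{Tiles that meet the diagonal}

Of the two elementary tiles, only the unit square meets the diagonal of $\Omega\times\Omega$.
By themselves they therefore force $\abs{\Omega}$ to be an integer.
What we need is a tile that covers a part of the diagonal of adjustable length.
To obtain one, we take two opposite copies of a small sign matrix, whose eigenvalues are too small, and enlarge those eigenvalues by attaching a common set $C$.
Let
\begin{equation*}
\eta_1=1,\qquad\eta_2=\sqrt2,\qquad\eta_3=\tfrac32,\qquad\eta_4=2.
\end{equation*}

\begin{lemma}
\label{lemma.twin}
Let $\rho\in\set{1,2,3,4}$, let $0<h\leq\eta_\rho$, and let $c=\frac{\rho-h^2}{2h}$.
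If $A^+$, $A^-$ and $C$ are disjoint sets of lengths $h$, $h$ and $c$, then
\begin{equation}
\label{equation.twin support}
(A^+\times A^+)\cup(A^-\times A^-)\cup\bigl((A^+\cup A^-)\boxtimes C\bigr)
\end{equation}
is the support of a tight kernel of signature $(\rho,\rho)$.
\end{lemma}

\begin{proof}
Let $\delta=\frac h\rho$.
For $\rho\in\set{1,2,4}$ let $\bfM$ be a symmetric Hadamard matrix of order $\rho$, so that $\bfI-\delta^2\bfM^2=(1-\frac{h^2}{\rho})\bfI$.
For $\rho=3$ let $\bfM=\bfJ-2\bfI$, so that $\bfI-\delta^2\bfM^2=(1-4\delta^2)\bfI+\delta^2\bfJ$.
In each case the coefficients are nonnegative because $h\leq\eta_\rho$.
Now $\bfJ=\bfone\bfone^*$, and $\bfI$ is the average of $\bfz\bfz^*$ over $\bfz\in\set{\pm1}^\rho$.
Hence there are numbers $c_\bfz\geq0$ such that
\begin{equation}
\label{equation.completion}
\bfI-\delta^2\bfM^2=2\delta\sum_{\bfz\in\set{\pm1}^\rho}c_\bfz\,\bfz\bfz^*.
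\end{equation}
Taking traces gives $\rho-h^2=2h\sum_\bfz c_\bfz$, that is, $\sum_\bfz c_\bfz=c$.

Partition $A^\pm$ into sets $A^\pm_1,\dotsc,A^\pm_\rho$ of length $\delta$, and $C$ into sets $C_\bfz$ of length $c_\bfz$.
Define $K$ to be $\pm\bfM(i,j)$ on $A_i^\pm\times A_j^\pm$, to be $\bfz(i)$ on $(A_i^+\cup A_i^-)\boxtimes C_\bfz$, and to be $0$ elsewhere.
Its support is~\eqref{equation.twin support}.
Let $\bfN$ be the matrix with columns $\sqrt{\delta c_\bfz}\,\bfz$.
In the basis of normalized indicator functions of the nonempty parts, $K$ is represented by the first of the matrices
\begin{equation*}
\begin{bmatrix}\delta\bfM&\bfzero&\bfN\\\bfzero&-\delta\bfM&\bfN\\\bfN^*&\bfN^*&\bfzero\end{bmatrix},
\qquad
\begin{bmatrix}\bfzero&\delta\bfM&\sqrt2\,\bfN\\\delta\bfM&\bfzero&\bfzero\\\sqrt2\,\bfN^*&\bfzero&\bfzero\end{bmatrix}.
\end{equation*}
Replacing the basis vectors for $A_i^+$ and $A_i^-$ by their normalized sum and difference turns it into the second.
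The nonzero eigenvalues of the second matrix are $\pm1$ times the nonzero singular values of $\bfPsi=[\,\delta\bfM\ \ \sqrt2\,\bfN\,]$.
By~\eqref{equation.completion}, $\bfPsi\bfPsi^*=\delta^2\bfM^2+2\bfN\bfN^*=\bfI$.
Thus $1$ and $-1$ each occur $\rho$ times.
\end{proof}

For example, when $\rho=1$ we may use three sets of lengths $h$, $h$ and $c$, with
\begin{equation*}
\bfK=\left[\begin{array}{rrr}1&0&1\\0&-1&1\\1&1&0\end{array}\right].
\end{equation*}
This gives a kernel of rank two and trace zero, with eigenvalues $\pm\sqrt{h^2+2hc}=\pm1$.

The tile~\eqref{equation.twin support} leaves the hole $A^+\boxtimes A^-$, whose area will usually be irrational.
We fill the hole with a pinwheel of four rectangles that extend outside it.
By symmetry the four have the same area, so a single equation makes all of these areas integers.

\begin{lemma}
\label{lemma.border}
Let $\rho\in\set{1,2,3,4}$, let $\ell$ be a positive integer, and let $e=2\rho+8\ell$.
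Suppose that $0<h\leq\eta_\rho$ and $t\geq0$ satisfy $4h(h+t)=e$, and let $c=\frac{\rho-h^2}{2h}$.
Let $A$ be the disjoint union of four sets $\set{A_i}_{i\in\bbZ_4}$ of length $\frac h2$.
Let $\set{O_i}_{i\in\bbZ_4}$ be sets of length $t$, each disjoint from $A$, whose common intersection has length at least $c$.
Then
\begin{equation}
\label{equation.border}
(A\times A)\cup\bigcup_{i\in\bbZ_4}(A_i\boxtimes O_i)
\end{equation}
is $(\frac e2,\frac e2)$-tiled.
\end{lemma}

\begin{proof}
Choose $C\subset\bigcap_iO_i$ of length $c$, and let $A^+=A_0\cup A_2$ and $A^-=A_1\cup A_3$.
By Lemma~\ref{lemma.twin}, the set~\eqref{equation.twin support} is $(\rho,\rho)$-tiled.
Since $A^+\boxtimes A^-$ is the disjoint union of the sets $A_i\boxtimes A_{i+1}$, the rest of~\eqref{equation.border} is the disjoint union of the four sets
\begin{equation*}
A_i\boxtimes\bigl(A_{i+1}\cup(O_i\setminus C)\bigr),\qquad i\in\bbZ_4.
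\end{equation*}
For each of these, the product of the two lengths is
\begin{equation}
\label{equation.strip area}
\tfrac h2\bigl(\tfrac h2+t-c\bigr)=\tfrac14(2h^2+2ht-\rho)=\tfrac14\bigl(\tfrac e2-\rho\bigr)=\ell.
\end{equation}
By~\eqref{equation.rectangles} each is $(\ell,\ell)$-tiled, and $\rho+4\ell=\frac e2$.
\end{proof}

\subsection{Centered tight sign kernels of every large rank}

Lemma~\ref{lemma.border} lets us add a border to any tight sign kernel.

\begin{theorem}
\label{theorem.step}
Suppose there is a tight sign kernel of rank $k_0\geq1$ and signature $(p,q)$.
Let $e\in\set{12,14,16}$, or let $e=10$ if $k_0\geq3$.
Then there is a centered tight sign kernel of signature $(p+\frac e2,q+\frac e2)$.
\end{theorem}

\begin{proof}
Let $\ell=1$, $\rho=\frac e2-4$, $t=\sqrt{k_0}$ and $h=\frac12(\sqrt{k_0+e}-t)$.
Then $4h(h+t)=e$.
The left side is increasing in $h$, so $h\leq\eta_\rho$ is equivalent to $4\eta_\rho(\eta_\rho+t)\geq e$.
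For $\rho=1,2,3,4$ this reads
\begin{equation*}
4+4t\geq10,\qquad 8+4\sqrt2\,t\geq12,\qquad 9+6t\geq14,\qquad 16+8t\geq16.
\end{equation*}
The first inequality holds when $k_0\geq3$, and the others hold when $k_0\geq1$.
The identity~\eqref{equation.strip area} depends only on the definition of $c$ and on $4h(h+t)=e$.
It gives $t-c=\frac2h-\frac h2$, which is nonnegative because $h\leq2$.

Place the given kernel on $[0,t)$, and apply Lemma~\ref{lemma.border} with $A=[t,t+2h)$ and with every $O_i$ equal to $[0,t)$.
The set~\eqref{equation.border} is then the complement of $[0,t)^2$ in $[0,t+2h)^2$.
Lemma~\ref{lemma.gluing} completes the proof.
\end{proof}

For example, start from the kernel of rank $9$ in Theorem~\ref{theorem.axial} and take $e=10$.
The border has width $2h=\sqrt{19}-3$, and $c\approx0.396$.
It is covered by one tile of rank two from Lemma~\ref{lemma.twin} and by four symmetric pairs of rectangles, each with sides of about $0.340$ and $2.944$.
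The result is a tight sign kernel of rank $19$, even though $\calS_{19}$ is empty.

\begin{theorem}
\label{theorem.centered}
For every positive integer $k\notin\set{3,5,6,7,10,11}$ there is a centered tight sign kernel of signature $(\lceil\frac k2\rceil,\lfloor\frac k2\rfloor)$.
There is no tight sign kernel of rank $3$.
\end{theorem}

\begin{proof}
Theorem~\ref{theorem.axial} covers $k=1,4,9$.
Symmetric Hadamard matrices of orders $2$ and $8$ are Kronecker powers of the one of order $2$, and one of order $12$ is given by Paley's construction~\cite{Paley33}.
The corresponding kernels have $p=q$ by~\eqref{equation.parity}, and Lemma~\ref{lemma.gluing} with $r=1$ makes them centered.
Theorem~\ref{theorem.step} then gives $13\leq k\leq21$, as listed in Table~\ref{table.small ranks}.
Every $k\geq22$ follows from the case $k-10$ by taking $e=10$.

Now suppose that $K$ is a tight sign kernel of rank $3$.
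Negating a row of $\bfK$ along with the matching column preserves the spectrum, and so does merging two equal rows and adding their weights.
We may thus assume that no two rows of $\bfK$, and so no two columns, are equal up to sign.
Choose three rows that span the row space.
A column is determined by its entries in these rows, so $N\in\set{3,4}$.

If $N=4$, then up to sign every $\bfz\in\set{\pm1}^3$ occurs among these truncated columns.
The remaining row is a combination of the chosen three, with a coefficient vector $\bfc$ that satisfies $\ip{\bfc}{\bfz}^2=1$ for all such $\bfz$.
This forces $\bfc$ to have a single nonzero entry, so two rows are equal up to sign, a contradiction.
If $N=3$, then $\bfW^{\frac12}\bfK\bfW^{\frac12}$ is orthogonal, and so $\bfK\bfW\bfK=\bfW^{-1}$.
The diagonal entries of this equation show that the three weights are equal.
An off-diagonal entry then says that a sum of three signs is zero, which is impossible.
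\end{proof}

\begin{table}
\begin{equation*}
\begin{array}{c|ccccccccc}
k&13&14&15&16&17&18&19&20&21\\
\hline
k_0&1&2&1&2&1&2&9&4&9\\
e&12&12&14&14&16&16&10&16&12\\
\rho&2&2&3&3&4&4&1&4&2\\
h&1.303&1.164&1.436&1.293&1.562&1.414&0.679&1.236&0.791\\
c&0.116&0.277&0.326&0.514&0.500&0.707&0.396&1.000&0.868
\end{array}
\end{equation*}
\caption{
Tight sign kernels of rank $k=k_0+e$ obtained by one application of Theorem~\ref{theorem.step}.
The values of $h$ and $c$ are rounded and are shown only for illustration.
Together with rank $12$, these ranks represent every residue class modulo $10$.
}
\label{table.small ranks}
\end{table}

\subsection{Centered tight sign kernels with equal weights}

The lengths in the last construction generally have irrational ratios.
For odd nonsquare $k$ this cannot be avoided.
For large even $k$ it can, provided the borders are arranged cyclically instead of being nested.

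\begin{theorem}
\label{theorem.equal weights}
Let $k\geq192$.
Then $\calS_k$ is nonempty if and only if $k$ is even or a perfect square.
For even $k$, it contains a matrix of trace zero whose rows sum to zero.
\end{theorem}

\begin{proof}
By the discussion in Section~2.1, it suffices to treat even $k$.
We first write $k=10m_{10}+18m_{18}$ with integers $m_e$ satisfying
\begin{equation}
\label{equation.enough blocks}
e\,m_e\geq\tfrac{2k}{e}+\tfrac{3e}{2},\qquad e\in\set{10,18}.
\end{equation}
The equation determines $m_{18}$ modulo $5$, so we can arrange that $\frac k9+27\leq18m_{18}<\frac k9+117$.
Then $10m_{10}>\frac{8k}9-117$, which is at least $\frac k5+15$ because $k\geq192$.

Partition $[0,\sqrt{k})$ into intervals, called \textit{blocks}, with $m_e$ blocks of length $e/\sqrt{k}$ for each $e\in\set{10,18}$.
Cut each block $A$ into four equal intervals $A_0,\dotsc,A_3$, called \textit{quarters}.
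We orient every pair of quarters that lie in different blocks.
Index the blocks of length $e/\sqrt{k}$ by $\bbZ_{m_e}$, and direct every quarter of block $j$ to every quarter of the blocks $j+1,\dotsc,j+\lfloor\frac{m_e-1}2\rfloor$.
For each pair of blocks not yet treated, name them $A$ and $A'$ in either order.
Direct $A_i$ to $A'_{i'}$ if $i+i'$ is even, and $A'_{i'}$ to $A_i$ otherwise.

Fix a block $A$ of length $2h=e/\sqrt{k}$, and let $O_i$ be the union of the quarters to which $A_i$ is directed.
By construction, $O_i$ makes up exactly half of the complement of $A$.
Its length is thus $t=\frac12(\sqrt{k}-2h)$, and $4h(h+t)=2h\sqrt{k}=e$.
Also $h\leq9/\sqrt{192}<1$.
The four sets $O_i$ have $\lfloor\frac{m_e-1}2\rfloor$ whole blocks in common.
By~\eqref{equation.enough blocks}, the total length of these is at least
\begin{equation*}
\tfrac{(m_e-2)e}{2\sqrt{k}}
\geq\tfrac1{\sqrt{k}}\bigl(\tfrac ke-\tfrac e4\bigr)
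=\tfrac{1-h^2}{2h}.
\end{equation*}
Hence Lemma~\ref{lemma.border} applies, with $\rho=1$ and $\ell=\frac{e-2}8$.
As $A$ ranges over the blocks, the sets~\eqref{equation.border} partition $[0,\sqrt{k})^2$.
Lemma~\ref{lemma.gluing} gives a centered tight sign kernel of signature $(\frac k2,\frac k2)$.

The lengths $h$, $t$ and $c$ are all rational multiples of $\sqrt{k}$.
So every cut above, including those in Lemmas~\ref{lemma.gluing} and~\ref{lemma.twin} and in~\eqref{equation.rectangles}, can be made at a rational multiple of $\sqrt{k}$.
The partition can then be refined to intervals of equal length, and the resulting matrix $\bfK$ lies in $\calS_k$.
It has trace zero because $p=q$, and its rows sum to zero because $K$ is centered.
\end{proof}

\section{Extremal graphs and tight sign kernels}

We now return to Theorem~\ref{theorem.bounds}.
Centered kernels give extremal graphs for (a) and (b), and axial kernels give extremal graphs for (c).
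For (a) and (c) we also prove the converse.

\subsection{Constructing graphs from tight sign kernels}

\begin{theorem}
\label{theorem.kernel implies graphs}
Let $K$ be a tight sign kernel of rank $k$ and signature $(p,q)$.
For each large $n$ there is a graph $G$ on $n$ vertices whose eigenvalues are as follows, up to errors bounded independently of $n$.
\begin{enumerate}
\alphi
\item
If $K$ is centered, they are $\frac n2$ once, $\frac{n}{2\sqrt{k}}$ with multiplicity $p$, $-\frac{n}{2\sqrt{k}}$ with multiplicity $q$, and otherwise $0$.
The same holds for $\overline{G}$ with $p$ and $q$ exchanged.
\item
If $K$ is axial, they are $\frac n2+\frac{n}{2\sqrt{k}}$ once, $\frac{n}{2\sqrt{k}}$ with multiplicity $p-1$, $-\frac{n}{2\sqrt{k}}$ with multiplicity $q$, and otherwise $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose positive integers $n_1,\dotsc,n_N$ with sum $n$ such that $n_i=nw_i/\sqrt{k}+O(1)$.
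Let $\bfS$ be the $n\times n$ matrix obtained by repeating the $i$th row and column of $\bfK$ a total of $n_i$ times.
Let $G$ be the graph whose adjacency matrix agrees with $\frac12(\bfJ+\bfS)$ off the diagonal.
Changing the diagonal moves each eigenvalue by at most $1$.

Let $\bfD$ be the diagonal matrix with entries $n_i$.
The nonzero eigenvalues of $\frac12(\bfJ+\bfS)$ are those of the $N\times N$ matrix $\frac12\bfD^{\frac12}(\bfJ+\bfK)\bfD^{\frac12}$.
Up to an error of $O(1)$ in each entry, this matrix equals
\begin{equation*}
\tfrac{n}{2\sqrt{k}}\bfW^{\frac12}(\bfJ+\bfK)\bfW^{\frac12}
=\tfrac n2\bfu\bfu^*+\tfrac{n}{2\sqrt{k}}\bfW^{\frac12}\bfK\bfW^{\frac12},
\qquad
\bfu=k^{-\frac14}\bfW^{\frac12}\bfone.
\end{equation*}
The unit vector $\bfu$ is an eigenvector of $\bfW^{\frac12}\bfK\bfW^{\frac12}$, with eigenvalue $0$ in case (a) and $1$ in case (b).
Since $N$ is fixed, the claims for $G$ follow from Weyl's inequalities.
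The graph $\overline{G}$ is obtained in the same way from $-K$.
\end{proof}

Combining this result with Theorems~\ref{theorem.bounds} and~\ref{theorem.centered} gives our main conclusion.
All maxima below are over graphs on $n$ vertices.

\begin{corollary}
\label{corollary.main}
For every positive integer $k\notin\set{3,5,6,7,10,11}$,
\begin{equation*}
\max_G\sigma_{k+1}(G)=\frac{n}{2\sqrt{k}}+O_k(1).
\end{equation*}
For every positive integer $s\notin\set{3,5}$, the maximum of each of the three quantities in~\eqref{equation.three quantities} is
\begin{equation*}
\frac{n}{\sqrt{2s}}+O_s(1).
\end{equation*}
\end{corollary}

\begin{proof}
The upper bounds are in Theorem~\ref{theorem.bounds}.
For the first lower bound, apply Theorem~\ref{theorem.kernel implies graphs}(a) to a centered kernel of rank $k$.
The resulting graph has $k+1$ singular values of size at least $n/(2\sqrt{k})-O(1)$.
For the second, apply it to a centered kernel of signature $(s,s)$, which exists unless $2s\in\set{6,10}$.
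Both $G$ and $\overline{G}$ then have $\lambda_{s+1}=n/(2\sqrt{2s})+O(1)$ and $\lambda_{n-s+1}=-n/(2\sqrt{2s})+O(1)$.
\end{proof}

\subsection{Constructing tight sign kernels from graphs}

The converse is a compactness argument of the kind familiar from the theory of graph limits~\cite{Lovasz12}.
Because the rank is fixed, it can be carried out directly in $\bbR^k$.

\begin{theorem}
\label{theorem.graphs imply kernel}
Fix $k$.
For each $j$, let $\bfS_j$ be a symmetric sign matrix of order $n_j$, and let $\bfQ_j$ be a symmetric matrix of the same order that has rank $k$ and nonzero eigenvalues $\pm1$.
If $\ip{\bfS_j}{\bfQ_j}/n_j\to\sqrt{k}$, then there is a tight sign kernel of rank $k$.
If also $\bfone^*\bfQ_j\bfone/n_j\to1$, then there is an axial one.
\end{theorem}

\begin{proof}
After passing to a subsequence, we can write $\bfQ_j=\frac1{n_j}\bfPhi_j^*\bfE\bfPhi_j$.
Here $\bfE$ is a fixed $k\times k$ diagonal matrix with diagonal entries $\pm1$, and $\bfPhi_j$ is a $k\times n_j$ matrix with $\bfPhi_j\bfPhi_j^*=n_j\bfI$.
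Let $\nu_j$ be the empirical probability measure of the columns of $\bfPhi_j$, so that $\int\bfu\bfu^*\,d\nu_j=\bfI$.
Let $b(\bfu,\bfu')=\bfu^*\bfE\bfu'/\sqrt{k}$.
Since the entries of $\bfS_j$ have modulus one,
\begin{equation*}
\iint(\abs{b}-1)^2\,d\nu_j\,d\nu_j
\leq\Bigl\|\tfrac1{n_j}\bfS_j-\tfrac1{\sqrt{k}}\bfQ_j\Bigr\|^2
=2-\tfrac{2}{n_j\sqrt{k}}\ip{\bfS_j}{\bfQ_j}
\to0.
\end{equation*}
The second moments of the $\nu_j$ are bounded.
So along a further subsequence, the $\nu_j$ converge weakly to a probability measure $\nu$, and their means converge to the mean $\bfc$ of $\nu$.

Integrals of nonnegative continuous functions are lower semicontinuous under weak convergence.
This has two consequences.
First, $\abs{b(\bfu,\bfu')}=1$ for all $\bfu$ and $\bfu'$ in the support of $\nu$, including when $\bfu=\bfu'$.
Second, the positive semidefinite matrix $\bfM=\int\bfu\bfu^*\,d\nu$ has all of its eigenvalues at most $1$.
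Therefore
\begin{equation*}
k=k\iint b^2\,d\nu\,d\nu=\Tr(\bfE\bfM\bfE\bfM)\leq\norm{\bfM}^2\leq k,
\end{equation*}
which forces $\bfM=\bfI$.
In particular, the support of $\nu$ contains a basis of $\bbR^k$.
As $b$ is nondegenerate, each point of the support is determined by the $k$ signs that $b$ gives it against this basis.
The support is thus a finite set $\set{\bfu_1,\dotsc,\bfu_N}$.

Let $\bfK(i,i')=b(\bfu_i,\bfu_{i'})$ and $w_i=\sqrt{k}\,\nu(\set{\bfu_i})$.
Let $\bfPsi$ have columns $\nu(\set{\bfu_i})^{\frac12}\bfu_i$.
Then $\bfW^{\frac12}\bfK\bfW^{\frac12}=\bfPsi^*\bfE\bfPsi$ and $\bfPsi\bfPsi^*=\bfI$, so $\bfK$ and $\bfw$ define a tight sign kernel of rank $k$.

Under the additional hypothesis, $\bfc^*\bfE\bfc=\lim_j\bfone^*\bfQ_j\bfone/n_j=1$.
Since $\bfM=\bfI$, we have
\begin{equation*}
0\leq\int(\ip{\bfc}{\bfu}-1)^2\,d\nu=1-\norm{\bfc}^2\leq1-\bfc^*\bfE\bfc=0.
\end{equation*}
Hence $\bfE\bfc=\bfc$, and $\ip{\bfc}{\bfu_i}=1$ for all $i$.
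It follows that $(\bfK\bfw)(i)=\bfu_i^*\bfE\bfc=1$, so the kernel is axial.
\end{proof}

\begin{corollary}
\label{corollary.converse}
Let $k$ be a positive integer.
\begin{enumerate}
\alphi
\item
The bound in Theorem~\ref{theorem.bounds}(a) is asymptotically sharp if and only if a tight sign kernel of rank $k$ exists.
In particular, it is not asymptotically sharp for $k=3$.
\item
The bound in Theorem~\ref{theorem.bounds}(c) is asymptotically sharp if and only if $k$ is a perfect square.
That is, for every nonsquare $k$,
\begin{equation*}
\limsup_{n\to\infty}\frac1n\max_G\sum_{i=1}^k\sigma_i(G)<\frac{1+\sqrt{k}}2.
\end{equation*}
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), a tight sign kernel can be made centered by Lemma~\ref{lemma.gluing}, and Theorem~\ref{theorem.kernel implies graphs}(a) then gives sharpness.
Conversely, suppose that $\sigma_{k+1}(G_j)/n_j\to1/(2\sqrt{k})$, and let $\bfS_j$ be the sign matrix of $G_j$.
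By~\eqref{equation.singular value bound}, $\sigma_k(\bfS_j)/n_j\to1/\sqrt{k}$.
Form $\bfQ_j$ from the $k$ leading eigenvectors of $\bfS_j$, so that $\ip{\bfS_j}{\bfQ_j}=\sum_{i\leq k}\sigma_i(\bfS_j)$.
This lies between $k\sigma_k(\bfS_j)$ and $n_j\sqrt{k}$, so Theorem~\ref{theorem.graphs imply kernel} applies.
The statement for $k=3$ follows from Theorem~\ref{theorem.centered}.

For (b), square $k$ is the case proved in~\cite{Nikiforov15}; it also follows from Theorems~\ref{theorem.axial} and~\ref{theorem.kernel implies graphs}(b).
Conversely, suppose that the bound is asymptotically sharp along some sequence of graphs.
Then both terms on the right of~\eqref{equation.Ky Fan bound} are asymptotic to their upper bounds $n$ and $n\sqrt{k}$.
Theorem~\ref{theorem.graphs imply kernel} gives an axial tight sign kernel of rank $k$, and so $k$ is a square by Theorem~\ref{theorem.axial}.
\end{proof}

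The two kinds of centroidal symmetry therefore behave very differently.
For a nonsquare $k\geq12$, the sign matrix of a large graph can have an almost perfectly flat spectrum of rank $k$, but the all-ones vector cannot be aligned with it.
This is why bound (a) is sharp for such $k$ while bound (c) is not.

A few questions remain.
We do not know whether tight sign kernels of ranks $5$, $6$, $7$, $10$ and $11$ exist.
By Corollary~\ref{corollary.converse}, this is exactly what is left of the sharpness problem for (a), and kernels of signatures $(3,3)$ and $(5,5)$ would complete (b).
The threshold $192$ in Theorem~\ref{theorem.equal weights} has not been optimized.
Finally, our proof of Corollary~\ref{corollary.converse}(b) gives no estimate of the gap, and it would be interesting to find the true asymptotic maximum of the Ky Fan $k$-norm for nonsquare $k$.

\end{document}
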